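\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pfend}{{\large $\Box$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\Wt}{\tilde{\mathcal{W}}}
\newcommand{\Lo}{L^2_{\rm (o)}(\R)}
\newcommand{\yd}{y_{\rm d}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{A Short Proof of the Metastability of Odd Breather Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller, Soffer and Weinstein \cite{MSW} showed that a small periodic
perturbation of a two-soliton potential causes the odd breather mode to
decay, first exponentially at the golden rule rate and then with a
$|t|^{-3/2}$ bound. Their proof combines two local decay estimates, one of
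them singular, with a general theorem of Kirr and Weinstein \cite{KW}. We give
a short, direct proof. The amplitude of the mode satisfies an exact Volterra
equation whose kernel has integral of order $\e$, the size of the
perturbation. A single weighted supremum estimate then controls the solution
for all time. The singular decay estimate is not needed, and the ordinary one
is read off from the free propagator. The argument also covers parametric
zero-energy resonance, where the decay of the odd mode was observed
numerically in \cite{MSW}.
\end{abstract}

\section{Introduction and Overview}

This paper concerns the long-time behavior of solutions of
\begin{equation}
i\partial_t f=\Big(-\frac12\partial_x^2+V_0(x,t)+W(x,t)\Big)f\,,\qquad x\in\R\,.
\label{eq:schrod}
\end{equation}
The real functions $V_0$ and $W$ are even and localized in $x$, and have a
common period $L$ in $t$. We take $V_0$ from the two-soliton family of exactly
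solvable potentials of Miller and Akhmediev \cite{MA}. When $W=0$ there is
then a localized solution of each parity whose modulus is periodic in time, a
{\em breather mode}. The question is: {\em how does such a mode lose its mass
when $W$ is small but nonzero?}

For the odd mode a rigorous answer was given by Miller, Soffer and Weinstein
\cite[Propositions 4.1 and 4.2]{MSW}. If the perturbation has size $\e$, the
modulus of the amplitude follows $e^{-\Gamma|t|}$ to within $O(\e)$ on the
time scale $1/\Gamma$. Here $\Gamma$ is of order $\e^2$ and is given by
Fermi's golden rule. At later times the whole solution is locally
$O(|t|^{-3/2})$.

The original proof, which is the only one we know of, has two parts. The first
is the theory of Soffer and Weinstein \cite{SW} for forced bound states, as
extended to almost periodic forcing by Kirr and Weinstein \cite{KW}. It puts
the amplitude equation in a normal form and then estimates the resulting
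system over intermediate and long times. The normal form contains boundary
values of the resolvent, so it requires a {\em singular} local decay estimate,
uniform over infinitely many resonant energies, as well as the ordinary one.
The second part \cite[Appendix B]{MSW} establishes these two estimates through
a dozen lemmas, mostly on oscillatory integrals with cutoffs.

Related problems have been treated by other means. Costin, Lebowitz and
Rokhlenko \cite{CLR} solve a periodically forced point interaction, and Briet
and Fernandez \cite{BF} apply Mourre theory to a Floquet operator. For
time-independent perturbations, Costin and Soffer \cite{CS} and Jensen and
Nenciu \cite{JN} allow the eigenvalue to lie at a threshold.

The proof given here replaces both parts of the original. As in \cite{SW,KW},
we separate the bound and dispersive components and use Duhamel's formula to
obtain an equation with memory for the amplitude,
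\[
A'(s)=-\int_0^s k(s,r)A(r)\,dr+F(s)\,.
\]
We do not pass to a normal form. Instead we use the integrating factor of
$\gamma(r)=\int_r^\infty k(s,r)\,ds$, which is the total effect of $A(r)$ on
all later times, and exchange the order of integration. What remains is a
kernel with integral $O(\e)$, and it can be absorbed for all times at once.
The exchange of integrations is borrowed from Davies' treatment of the weak
coupling limit \cite{Davies}. An oscillating integrating factor also appears in
\cite{KW}, after the normal form has been derived.

The only decay estimate we need is the ordinary one. We transfer it from the
free equation by an intertwining map. This is a familiar use of wave operators
\cite{Yajima,Weder}; for stationary soliton potentials see also \cite{PS}. In
the present case the required bound on the map is Plancherel's theorem.

In \S\ref{sec:potentials} we recall the potentials and their eigenfunction
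expansion from \cite{MA}. This expansion defines the unperturbed problem, and
apart from textbook facts it is the only result we quote. In
\S\ref{sec:analysis} we state and prove the metastability theorem, and in
\S\ref{sec:application} we check its localization hypothesis for
(\ref{eq:schrod}). The estimates on the unperturbed flow are proved in
Appendix~\ref{app:decay}.

\medskip
\noindent{\bf Regarding notation:} The inner product $\langle f,g\rangle$ of
$L^2(\R)$ is conjugate linear in $f$, and $\Lo$ is the subspace of odd
functions. A star is a complex conjugate, and a bar is a mean over one period.
We fix $\nu\ge2$ and write
\[
\langle x\rangle\doteq(1+x^2)^{1/2}\,,\qquad
\|f\|_\pm\doteq\|\langle x\rangle^{\pm\nu}f\|_2\,,\qquad
(g\ast h)(t)\doteq\int_0^t g(u)h(t-u)\,du\,.
\]
The value used in \cite{MSW} is $\nu=7/2$. Constants $C$, and those implied by
$O(\cdot)$, depend only on the unperturbed problem, on $\nu$, and on the
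number $\theta_0$ in {\bf (H2)} below.

\section{The two-soliton potentials}
\label{sec:potentials}

\subsection{Odd modes of the unperturbed equation.}
Fix $0<\rho_1<\rho_2$ and $\alpha_0\in\R$. Put $\rho_\pm=\rho_2\pm\rho_1$,
$\omega=2\rho_+\rho_-$, $L=2\pi/\omega$ and $\alpha=\omega t+\alpha_0$.
Abbreviate $c_j=\cosh(2\rho_jx)$ and $s_j=\sinh(2\rho_jx)$. The potential and
two associated coefficients are given by
\begin{align*}
D&=\rho_-^2\cosh(2\rho_+x)+\rho_+^2\cosh(2\rho_-x)-4\rho_1\rho_2\cos\alpha\,,\\
V_0&=-4\omega^2|\rho_1c_2-\rho_2c_1e^{i\alpha}|^2/D^2\,,\\
a_0&=2\rho_1\rho_2\big(2\rho_1\rho_2\cosh(2\rho_+x)-\rho_+^2s_1s_2
-\rho_1^2e^{-i\alpha}-\rho_2^2e^{i\alpha}\big)/D\,,\\
a_1&=i\omega(\rho_1c_2s_1-\rho_2c_1s_2)/D\,.
\end{align*}
From these formulas we need only that $a_0$ is even in $x$, that $a_1$ is odd,
and that both are bounded. Boundedness holds because
$D\ge\rho_-^2\cosh(2\rho_+x)$. With $a_2\doteq1$, define
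\begin{equation}
a(x,t,\lambda)\doteq e^{-2i\lambda x}\sum_{j=0}^2a_j(x,t)\lambda^j\,,\qquad
\Phi(x,t,\lambda)\doteq\frac{a(x,t,\lambda)-a(-x,t,\lambda)}
{\sqrt{2\pi(\lambda^2+\rho_1^2)(\lambda^2+\rho_2^2)}}\,.
\label{eq:modes}
\end{equation}
Since $a(-x,t,\lambda)=a(x,t,-\lambda)$, the function $\Phi$ is odd in
$\lambda$ as well as in $x$.

The expansion theorem of \cite{MA}, restricted to odd functions and extended
to $L^2$ by density, reads as follows. For $W=0$, the functions
$e^{-2i\lambda^2t}\Phi(x,t,\lambda)$ solve (\ref{eq:schrod}). So does a
normalized odd linear combination $\Psi_{\rm b}(x,t)$ of the two functions
$e^{2i\rho_j^2t}a(x,t,-i\rho_j)$. For each $t$, the map
\begin{equation}
f\mapsto\big(\langle\Psi_{\rm b}(\cdot,t),f\rangle,\
\langle\Phi(\cdot,t,\lambda),f\rangle\big)
\label{eq:unitary}
\end{equation}
is unitary from $\Lo$ onto $\C\oplus L^2((0,\infty),d\lambda)$.

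The solution $\Psi_{\rm b}$ is the odd breather mode. It decays exponentially
as $x\to+\infty$ by (\ref{eq:modes}), and hence in both directions. We fix
$\beta>0$ congruent to $\rho_1^2$ modulo $\omega/2$, so that
$e^{-2i\beta t}\Psi_{\rm b}$ has period $L$.

\subsection{Reduction to an autonomous unperturbed problem.}
Write $\psi_0\doteq\Psi_{\rm b}(\cdot,0)$ and
$\hat f(\lambda)\doteq\langle\Phi(\cdot,0,\lambda),f\rangle$. Let $\op B$ be
the self-adjoint operator on $\Lo$ that multiplies $\langle\psi_0,f\rangle$ by
$-2\beta$ and $\hat f(\lambda)$ by $2\lambda^2$. Let $\op P_{\rm c}$ be the
orthogonal projection onto $\psi_0^\perp$, and set
\[
\op S(t)\doteq e^{-it\op B}\op P_{\rm c}\,.
\]
The unperturbed propagator is $\op P(t)e^{-it\op B}$, where the periodic
unitary operator $\op P(t)$ sends $\psi_0$ to
$e^{-2i\beta t}\Psi_{\rm b}(\cdot,t)$ and $\Phi(\cdot,0,\lambda)$ to
$\Phi(\cdot,t,\lambda)$. As in \cite{MSW}, the substitution $f=\op P(t)y$
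turns (\ref{eq:schrod}) into
\begin{equation}
i\partial_ty=\op By+\Wt(t)y\,,\qquad y(0)=y_0\in\Lo\,,
\label{eq:main}
\end{equation}
with $\Wt(t)=\op P(t)^\dagger W(\cdot,t)\op P(t)$.

\section{Analysis of the Perturbed Equation}
\label{sec:analysis}

\subsection{Hypotheses and results.}
We study (\ref{eq:main}) for a general operator $\Wt(t)$, under two
hypotheses.
\begin{itemize}
\item[\bf (H1)] The operators $\Wt(t)$ are self-adjoint on $\Lo$, strongly
continuous in $t$ and of period $L$. For some $\e>0$ they satisfy
$\|\Wt(t)f\|_+\le\e\|f\|_-$ for all $t$ and all $f\in\Lo$.
\end{itemize}
In particular $\Wt(t)$ is bounded, so (\ref{eq:main}) in Duhamel form has a
unique solution $y\in C(\R,\Lo)$. Define
\[
v(t)\doteq\Wt(t)\psi_0\,,\qquad M(t)\doteq\langle\psi_0,v(t)\rangle\,,\qquad
v_n\doteq\frac1L\int_0^Le^{in\omega t}v(t)\,dt\,,\qquad
\sigma_n\doteq\frac{n\omega}2-\beta\,.
\]
The function $M$ is real. By {\bf (H1)} and Parseval's identity,
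\begin{equation}
\|v(t)\|_+\le\e\,,\qquad|M(t)|\le\e\,,\qquad
\sum_{n\in\mathbb Z}\|v_n\|_+^2\le\e^2\,.
\label{eq:vbounds}
\end{equation}
The decay rate and the Lamb shift are\footnote{The function $\hat v_n$ is the
conjugate of the coefficient $N_n$ of \cite{MSW}, so these are the expressions
found by multiple scales in \cite[\S4.2]{MSW}. If
$\Wt(t)=\sum_ne^{in\omega t}\Wt_n$, then $v_n=\Wt_n^\dagger\psi_0$. This is
how the vector written $\Wt_n\psi_0$ in \cite[\S4.3]{MSW} is to be read.}
\begin{equation}
\Gamma\doteq\frac\pi4\sum_{\sigma_n>0}
\frac{|\hat v_n(\sqrt{\sigma_n})|^2}{\sqrt{\sigma_n}}\,,\qquad
\Lambda\doteq\sum_{n\in\mathbb Z}{\rm P.V.}\int_0^\infty
\frac{|\hat v_n(\lambda)|^2}{2(\lambda^2-\sigma_n)}\,d\lambda\,.
\label{eq:golden}
\end{equation}
By (\ref{eq:vbounds}) and Proposition~\ref{prop:resolvent}(a), both series
converge absolutely and are $O(\e^2)$.
\begin{itemize}
\item[\bf (H2)] The golden rule condition $\Gamma\ge\theta_0\e^2$ holds with
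some $\theta_0>0$.
\end{itemize}
All of our bounds are expressed through three functions:
\[
p(t)\doteq(1+|t|)^{-3/2}\,,\qquad m(t)\doteq(1+\e^2|t|)^{-3/2}\,,\qquad
q(t)\doteq\min\big(\e^2|t|^{-1/2},|t|^{-3/2}\big)\,.
\]
For $\e\le1$ we have $p(t)\le m(t)\le\min(1,\e^{-3}\langle t\rangle^{-3/2})$.

\begin{prop}
\label{prop:general}
For each $\theta_0>0$ there are constants $\e_0\in(0,1]$ and $C$ with the
following property. If {\bf (H1)} and {\bf (H2)} hold with $\e\le\e_0$, and
$y_0$ is odd with $\|y_0\|_+<\infty$, then for all $t\in\R$
\[
\|y(t)\|_-\le Cm(t)\|y_0\|_+\le C\e^{-3}\langle t\rangle^{-3/2}\|y_0\|_+\,.
\]
\end{prop}

\begin{prop}
\label{prop:detail}
Let $\eta\doteq\e$ if no $\sigma_n$ is zero, and $\eta\doteq\e^{1/2}$
otherwise. In the setting of Proposition~\ref{prop:general},
\[
y(t)=\Big[\langle\psi_0,y_0\rangle e^{2i\beta t}e^{-\Gamma|t|}e^{i\Lambda t}
e^{-i\int_0^tM(s)\,ds}+r_2(t)\Big]\psi_0+e^{-it\op B}\op P_{\rm c}y_0
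+\tilde y(t)\,,
\]
where $\langle\psi_0,\tilde y(t)\rangle=0$ and, for all $t\in\R$,
\[
|r_2(t)|\le C\eta\,m(t)\|y_0\|_+\,,\qquad
\|\tilde y(t)\|_-\le C\e\,m(t)\|y_0\|_+\,.
\]
\end{prop}

\noindent{\bf Remark:} To recover Propositions 4.1 and 4.2 of \cite{MSW}, take
$\nu=7/2$ and let $\e$ be the norm used there,
\[
|||\Wt|||=\sum_n\Big(\|\langle x\rangle^{7/2}\Wt_n\|
+\|\langle x\rangle^{7/2}\Wt_n\langle x\rangle^{7/2}\|\Big)\,.
\]
Then {\bf (H1)} follows by summing the Fourier series. Our bound on $r_2$
gives both the $O(\e)$ estimate for $|t|<K/\Gamma$ and the
$O(\langle t\rangle^{-3/2})$ tail. The additional phase $r_1(t)=O(\e^2)$
allowed in \cite{MSW} may be taken to be zero.

Two conventions of \cite{MSW} are made explicit here. First, ``sufficiently
small'' is relative to $\theta_0=\Gamma/\e^2$, as it is in the theorems being
applied there \cite[(H5) and Theorem 2.1]{KW}. Second, the case
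$\sigma_n=0$, called {\em parametric zero-energy resonance}, is excluded there
because the singular decay estimate fails; see \cite[(H3) and \S6.2]{MSW}. The
remarks after the proof show that the original statements need both
conventions. \pfend

\subsection{An integral equation for the amplitude.}
Let $t\ge0$. Put $\Theta(t)\doteq-2\beta t+\int_0^tM(s)\,ds$ and write
\[
y(t)=e^{-i\Theta(t)}A(t)\psi_0+\yd(t)\,,\qquad\yd\doteq\op P_{\rm c}y\,.
\]
The two components of (\ref{eq:main}) are
\begin{align}
A'(t)&=-ie^{i\Theta(t)}\langle v(t),\yd(t)\rangle\,,\label{eq:A}\\
\yd(t)&=\op S(t)y_0+\tilde y(t)\,,\qquad
\tilde y(t)\doteq-i\int_0^t\op S(t-r)\Wt(r)y(r)\,dr\,.\label{eq:yd}
\end{align}
Insert (\ref{eq:yd}) into (\ref{eq:A}), using
$\Wt y=e^{-i\Theta}Av+\Wt\yd$. This gives
\begin{equation}
A'(s)=-\int_0^sk(s,r)A(r)\,dr+F(s)\,,
\label{eq:memory}
\end{equation}
where
\begin{align*}
k(s,r)&\doteq e^{i\Theta(s)-i\Theta(r)}\langle v(s),\op S(s-r)v(r)\rangle\,,\\
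F(s)&\doteq-ie^{i\Theta(s)}\Big\langle v(s),\ \op S(s)y_0
-i\int_0^s\op S(s-r)\Wt(r)\yd(r)\,dr\Big\rangle\,.
\end{align*}
The kernel $k$ is continuous, and $k(s+L,r+L)=k(s,r)$. The local decay
estimate $\|\op S(t)f\|_-\le Cp(t)\|f\|_+$ of Proposition~\ref{prop:decay}
gives
\begin{equation}
|k(s,r)|\le C\e^2p(s-r)\,,\qquad
|F|\le C\e\,p\,\|y_0\|_++C\e^2\,p\ast\|\yd\|_-\,.
\label{eq:kF}
\end{equation}

Now define
\[
\gamma(r)\doteq\int_r^\infty k(s,r)\,ds\,,\qquad
Z(t,s)\doteq\begin{cases}\exp\big(-\int_s^t\gamma(r)\,dr\big)\,,&s\le t\,,\\
0\,,&s>t\,.\end{cases}
\]
The function $\gamma$ is continuous and $L$-periodic, with
$|\gamma|\le C\e^2$. Integrate the identity
$\partial_s[Z(t,s)A(s)]=Z(t,s)[\gamma(s)A(s)+A'(s)]$ over $[0,t]$, substitute
(\ref{eq:memory}), and exchange the order of the double integral. The result
is the exact equation
\begin{equation}
A(t)=Z(t,0)A(0)+\int_0^tZ(t,s)F(s)\,ds+\int_0^tG(t,r)A(r)\,dr\,,
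\label{eq:volterra}
\end{equation}
with
\begin{equation}
G(t,r)\doteq\int_r^\infty k(s,r)\big[Z(t,r)-Z(t,s)\big]\,ds\,.
\label{eq:G}
\end{equation}
The choice of $\gamma$ has produced the difference in brackets. It is small
for $s$ near $r$, which is where $k$ is concentrated.

\subsection{Estimates of the kernels.}
We first identify the mean of $\gamma$. Put $c\doteq\theta_0/2$.

\begin{lemma}
\label{lemma:mean}
If $\e_0$ is small enough, then
$|\overline\gamma-(\Gamma-i\Lambda)|\le C\eta\e^2$ and
${\rm Re}\,\overline\gamma\ge c\e^2$. Moreover, for $s\le t$,
\begin{equation}
Z(t,s)=e^{-\overline\gamma(t-s)}\big(1+O(\e^2)\big)\,,\qquad
|Z(t,s)|\le Ce^{-c\e^2(t-s)}\le Cm(t-s)\,.
\label{eq:Z}
\end{equation}
\end{lemma}
\noindent{\bf Proof:} Since $M$ is periodic,
$\Theta(r+\tau)-\Theta(r)=(\overline M-2\beta)\tau+O(\e)$ uniformly in $r$ and
$\tau$. By (\ref{eq:kF}), dropping this $O(\e)$ term from $k$ changes $\gamma$
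by $O(\e^3)$. By Parseval's identity, the mean in $r$ of
$\langle v(r+\tau),\op S(\tau)v(r)\rangle$ is
$\sum_ne^{in\omega\tau}\langle v_n,\op S(\tau)v_n\rangle$. The terms are
bounded by $Cp(\tau)\|v_n\|_+^2$, so we may integrate them one by one:
\begin{equation}
\overline\gamma=\sum_nR_{v_n}(2\sigma_n+\overline M)+O(\e^3)\,,\qquad
R_f(E)\doteq\int_0^\infty e^{iE\tau}\langle f,\op S(\tau)f\rangle\,d\tau\,.
\label{eq:mean}
\end{equation}
Proposition~\ref{prop:resolvent}(a) says that
$\sum_nR_{v_n}(2\sigma_n)=\Gamma-i\Lambda$. The nonzero $\sigma_n$ lie in an
arithmetic progression, so they are bounded away from zero. By
Proposition~\ref{prop:resolvent}(b), the shift by $\overline M$ therefore
changes the $n$th term by at most $C\e\|v_n\|_+^2$ if $\sigma_n\ne0$, and by at
most $C\e^{1/2}\|v_n\|_+^2$ if $\sigma_n=0$. Summing with (\ref{eq:vbounds})
proves the first claim, and {\bf (H2)} then gives the second. Finally,
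periodicity gives $\int_s^t\gamma=\overline\gamma(t-s)+O(\e^2)$, which proves
(\ref{eq:Z}). \pfend

\begin{lemma}
\label{lemma:G}
For $r<t$ we have $|G(t,r)|\le Cq(t-r)$.
\end{lemma}
\noindent{\bf Proof:} Let $u=t-r$ and $\xi=\e^2u$. For $r\le s\le r+u/2$, the
equation $\partial_sZ=\gamma Z$ and (\ref{eq:Z}) give
$|Z(t,r)-Z(t,s)|\le C\e^2(s-r)e^{-c\xi/2}$. For $s>r+u/2$ we bound $Z(t,r)$
and $Z(t,s)$ separately. Since $|k(s,r)|\le C\e^2(s-r)^{-3/2}$, these three
contributions to (\ref{eq:G}) yield
\begin{align*}
|G(t,r)|&\le C\e^2\Big[\e^2u^{1/2}e^{-c\xi/2}+u^{-1/2}e^{-c\xi}
+u^{-3/2}\int_r^te^{-c\e^2(t-s)}\,ds\Big]\\
&=C\e^2u^{-1/2}\Big[\xi e^{-c\xi/2}+e^{-c\xi}+\frac{1-e^{-c\xi}}{c\xi}\Big]\,.
\end{align*}
The last bracket is at most $C\min(1,1/\xi)$, and
$\e^2u^{-1/2}\min(1,1/\xi)=q(u)$. \pfend

\begin{lemma}
\label{lemma:conv}
For $0<\e\le1$,
\[
p\ast p\le Cp\,,\qquad p\ast m\le Cm\,,\qquad m\ast m\le C\e^{-2}m\,,\qquad
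q\ast m\le C\e\,m\,.
\]
\end{lemma}
\noindent{\bf Proof:} Suppose that $0\le h(u)\le H\e^{-1}u^{-3/2}$ and
$\int_0^\infty h\le H$. If $t\le\e^{-2}$, then $(h\ast m)(t)\le H\le CHm(t)$.
If $t>\e^{-2}$, we split the integral at $t/2$ and use
$\int_0^\infty m=2\e^{-2}$ to get
\[
(h\ast m)(t)\le Hm(t/2)+2H\e^{-3}(t/2)^{-3/2}\le CHm(t)\,.
\]
This applies to $h=p,\,m,\,q$ with $H=2,\,2\e^{-2},\,4\e$ respectively, which
proves the last three inequalities. The first is the second with $\e=1$.
\pfend

\subsection{Proof of Propositions \ref{prop:general} and \ref{prop:detail}.}
By linearity we may assume $\|y_0\|_+=1$, so that $|A(0)|\le1$. Fix $T>0$ and
let
\[
X\doteq\sup_{0\le t\le T}\frac{|A(t)|+\|\yd(t)\|_-}{m(t)}\,,
\]
which is finite by continuity. On $[0,T]$ we have $\|y\|_-\le Xm$. Hence
(\ref{eq:yd}), local decay, {\bf (H1)} and Lemma~\ref{lemma:conv} give
\begin{equation}
\|\tilde y\|_-\le C\e X\,p\ast m\le C\e Xm\,,\qquad
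\|\yd\|_-\le Cp+C\e Xm\,.
\label{eq:step1}
\end{equation}
Then (\ref{eq:kF}) and Lemma~\ref{lemma:conv} give
$|F|\le C\e p+C\e^3Xm$. Using the three lemmas in (\ref{eq:volterra}), we find
\begin{equation}
|A-Z(\cdot,0)A(0)|\le C\big(\e\,p\ast m+\e^3X\,m\ast m+X\,q\ast m\big)
\le C\e(1+X)m\,.
\label{eq:step2}
\end{equation}
Since $p\le m$ and $|Z(\cdot,0)|\le Cm$, adding (\ref{eq:step1}) and
(\ref{eq:step2}) shows that $X\le C+C\e X$, with $C$ independent of $T$. If
$C\e_0\le1/2$, then $X\le2C$ for every $T$. For $t\ge0$ this proves
Proposition~\ref{prop:general} and, by (\ref{eq:step1}), the bound on
$\tilde y$. Orthogonality of $\tilde y$ to $\psi_0$ is clear from
(\ref{eq:yd}).

From (\ref{eq:step2}) and (\ref{eq:Z}) we now have
\begin{equation}
|A(t)-e^{-\overline\gamma t}A(0)|\le C\e\,m(t)\,.
\label{eq:sharp}
\end{equation}
Both $\overline\gamma$ and $\Gamma-i\Lambda$ have real part at least $c\e^2$,
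so Lemma~\ref{lemma:mean} gives
\[
|e^{-\overline\gamma t}-e^{-(\Gamma-i\Lambda)t}|
\le C\eta\,\e^2t\,e^{-c\e^2t}\le C\eta\,m(t)\,.
\]
As $r_2(t)=e^{-i\Theta(t)}[A(t)-e^{-(\Gamma-i\Lambda)t}A(0)]$, the bound on
$r_2$ follows.

For negative times, note that $y(-t)$ solves (\ref{eq:main}) with $-\op B$ and
$-\Wt(-t)$ in place of $\op B$ and $\Wt(t)$. Local decay and {\bf (H1)} are
unaffected, and the phase becomes $\Theta(-t)$. The kernel becomes
$k(-s,-r)=k(-r,-s)^*$, so by periodicity $\overline\gamma$ is replaced by its
complex conjugate. The same argument thus compares $A(-t)$ with
$e^{-(\Gamma+i\Lambda)t}A(0)$ for $t\ge0$, as required. \pfend

\medskip
The next two remarks concern the form of the statements and are not part of
the proof.

\medskip
\noindent{\bf Remark:} No single $\e_0$ serves for all perturbations with
$\Gamma>0$. Choose $n$ with $\sigma_n>0$, and $h\perp\psi_0$ with
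$\hat h\in C_c^\infty(0,\infty)$ and $\hat h(\sqrt{\sigma_n})\ne0$. By
(\ref{eq:modes}), $h$ and $\op Bh$ decay faster than any power of $x$. For
small $\delta>0$ put $g=\delta(\op B-2\sigma_n-\delta)h$ and
$\mu=\delta+\delta\langle g,h\rangle\in\R$, and let
\[
\Wt(t)f=\langle\psi_0,f\rangle\big(\mu\psi_0+e^{-in\omega t}g\big)
+e^{in\omega t}\langle g,f\rangle\psi_0\,.
\]
Then $|||\Wt|||$ is of order $\delta$, while $\Gamma$ is a positive multiple of
$\delta^4$. Substitution shows that
$e^{i(2\beta-\delta)t}(\psi_0-\delta e^{-in\omega t}h)$ solves
(\ref{eq:main}), and this solution does not decay. \pfend

\medskip
\noindent{\bf Remark:} When some $\sigma_j=0$, the value $\eta=\e^{1/2}$ cannot
in general be lowered. Let $\Wt$ be $\e$ times a fixed perturbation with
$\Gamma>0$, $\overline M>0$ and $\hat v_j'(0)\ne0$. By
Proposition~\ref{prop:resolvent}(a), ${\rm Re}\,R_{v_j}(\overline M)\sim
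b\e^{5/2}$ for some $b>0$. The shift by $\overline M$ changes the other terms
of (\ref{eq:mean}) by $O(\e^3)$ in total, so
${\rm Re}\,\overline\gamma-\Gamma\sim b\e^{5/2}$. For $y_0=\psi_0$ and
$t=\e^{-2}$, it follows from (\ref{eq:sharp}) that $e^{-\Gamma t}-|A(t)|$ is
of exact order $\e^{1/2}$. The same formula shows that the error returns to
$O(\e)$ if $\Gamma-i\Lambda$ is replaced by $\overline\gamma$. Fractional
powers of this kind are known at thresholds in the autonomous case \cite{JN}.
\pfend

\section{Application to Perturbations of the Potential}
\label{sec:application}

In \cite{MSW} the weighted bound on $\Wt$ is left as an assumption. Since
{\bf (H1)} involves no sum over harmonics, it can be checked directly.

\begin{prop}
Let $\nu=2$, and let $W(x,t)$ be real, continuous, even in $x$ and
$L$-periodic in $t$. If $\sup_{x,t}\langle x\rangle^4|W(x,t)|$ is finite, then
{\bf (H1)} holds with $\e$ equal to a constant times this supremum.
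\end{prop}
\noindent{\bf Proof:} For odd $f$ let
$h(\lambda)=\langle\Phi(\cdot,t,\lambda),f\rangle$. By
Lemma~\ref{lemma:H2}, $\|h\|_{H^2(\R)}\le C\|f\|_+$. We have
\[
\op P(t)^\dagger f=e^{2i\beta t}\langle\Psi_{\rm b}(\cdot,t),f\rangle\psi_0
+\frac12\int_{\R}h(\lambda)\Phi(\cdot,0,\lambda)\,d\lambda\,.
\]
With $\chi_j$ as in the proof of that lemma, the integral is a linear
combination of the terms
$a_j(\pm x,0)\int\chi_jh\,e^{\mp2i\lambda x}d\lambda$. Plancherel's theorem
gives $\|\op P(t)^\dagger f\|_+\le C\|f\|_+$, and by duality
$\|\op P(t)f\|_-\le C\|f\|_-$. The bound in {\bf (H1)} follows, because
$\|Wf\|_+\le\sup(\langle x\rangle^4|W|)\,\|f\|_-$. The operator $\Wt(t)$ is
self-adjoint since $W$ is real, and each of its three factors is periodic and
strongly continuous. \pfend

\medskip
If in addition {\bf (H2)} holds and $\e\le\e_0$, the odd solutions of
(\ref{eq:schrod}) therefore satisfy $\|f(t)\|_-\le Cm(t)\|f(0)\|_+$ and
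\[
\langle\Psi_{\rm b}(\cdot,t),f(t)\rangle=\langle\psi_0,f(0)\rangle
e^{-\Gamma|t|+i\Lambda t-i\int_0^tM(s)\,ds}+O\big(\eta\,m(t)\|f(0)\|_+\big)\,.
\]

\section{Conclusions}

The exponential stage and the algebraic tail of the odd breather mode both
follow from (\ref{eq:volterra}), estimated with the weight
$(1+\e^2|t|)^{-3/2}$. The resolvent enters only in evaluating the number
$\overline\gamma$. For this reason a resonance at the edge of the continuum
does not obstruct the argument, which accounts for the agreement between the
golden rule and the odd simulations of \cite[\S6.2]{MSW}.

Periodicity was used in Lemma~\ref{lemma:mean}, and we make no claim about the
almost periodic perturbations also treated in \cite{KW}. The even mode lies
outside this proof, as it lies outside the rigorous results of \cite{MSW}: its
local decay rate $|t|^{-1/2}$ is not integrable.

\appendix
\section{Estimates for the Unperturbed Flow}
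\label{app:decay}

Throughout, $f$ and $g$ are odd functions with $\|f\|_+$ and $\|g\|_+$ finite.

\begin{lemma}
\label{lemma:H2}
For each $t$, the function $\lambda\mapsto\langle\Phi(\cdot,t,\lambda),f\rangle$
is odd on $\R$, and its $H^2(\R)$ norm is at most $C\|f\|_+$.
\end{lemma}
\noindent{\bf Proof:} Oddness is inherited from $\Phi$. Since $f$ is odd,
(\ref{eq:modes}) gives
\[
\langle\Phi(\cdot,t,\lambda),f\rangle=\sum_{j=0}^2\chi_j(\lambda)
\int_\R e^{2i\lambda x}a_j(x,t)^*f(x)\,dx\,,\qquad
\chi_j(\lambda)\doteq\frac{2\lambda^j}
{\sqrt{2\pi(\lambda^2+\rho_1^2)(\lambda^2+\rho_2^2)}}\,.
\]
The $a_j$ are bounded, so by Plancherel's theorem each integral has $H^2$ norm
at most $C\|\langle x\rangle^2f\|_2$. The $\chi_j$ and their first two
derivatives are bounded. \pfend

\medskip
We now pass to the free operator $\op H\doteq-\frac12\partial_x^2$. Define
\[
f^\sharp(x)\doteq\sqrt{2/\pi}\int_0^\infty\hat f(\lambda)\sin(2\lambda x)\,
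d\lambda\,.
\]
This sine transform is unitary from $L^2(0,\infty)$ onto $\Lo$, and it turns
multiplication by $2\lambda^2$ into $\op H$. Since $\hat f$ is odd,
$f^\sharp$ is also a multiple of the Fourier transform of $\hat f$ on $\R$,
evaluated at $2x$. Hence, by the Cauchy--Schwarz inequality and
Lemma~\ref{lemma:H2},
\begin{equation}
\langle g,\op S(t)f\rangle=\langle g^\sharp,e^{-it\op H}f^\sharp\rangle\,,\qquad
\|\langle x\rangle f^\sharp\|_1\le C\|\langle x\rangle^2f^\sharp\|_2
\le C\|f\|_+\,.
\label{eq:transfer}
\end{equation}

\begin{prop}
\label{prop:decay}
For all $t\in\R$, $\|\op S(t)f\|_-\le Cp(t)\|f\|_+$.
\end{prop}
\noindent{\bf Proof:} For $|t|\le1$ use $\|\op S(t)f\|_2\le\|f\|_2$. For
$|t|>1$, recall that $e^{-it\op H}$ has the kernel
$(2\pi it)^{-1/2}e^{i(x^2+z^2)/(2t)}e^{-ixz/t}$. On odd functions the last
factor may be replaced by $-i\sin(xz/t)$, whose modulus is at most $|xz/t|$.
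So (\ref{eq:transfer}) gives
\[
|\langle g,\op S(t)f\rangle|\le|t|^{-3/2}\|xg^\sharp\|_1\|xf^\sharp\|_1
\le C|t|^{-3/2}\|g\|_+\|f\|_+\,.
\]
Now take the supremum over odd $g$ with $\|g\|_+=1$. \pfend

\begin{prop}
\label{prop:resolvent}
The function $R_f$ defined in (\ref{eq:mean}) has the following properties on
the real line.
\begin{itemize}
\item[\rm (a)] It is bounded by $C\|f\|_+^2$, and
\[
R_f(2\sigma)=\frac\pi4\,\frac{|\hat f(\sqrt\sigma)|^2}{\sqrt\sigma}
-i\,{\rm P.V.}\int_0^\infty\frac{|\hat f(\lambda)|^2}{2(\lambda^2-\sigma)}\,
d\lambda\,,
\]
where the first term is omitted if $\sigma\le0$.
\item[\rm (b)] For all $E$ and $h$,
$|R_f(E+h)-R_f(E)|\le C|h|^{1/2}\|f\|_+^2$. For $E\ne0$,
\[
|R_f'(E)|\le C\big(|E|^{-1}+|E|^{-3/2}\big)\|f\|_+^2\,.
\]
\end{itemize}
\end{prop}
\noindent{\bf Proof:} By Proposition~\ref{prop:decay}, $R_f$ is continuous and
bounded by $C\|f\|_+^2$ on ${\rm Im}\,E\ge0$. The same proposition gives the
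first bound in (b), because
$\int_0^\infty\min(2,|h|\tau)\tau^{-3/2}d\tau=C|h|^{1/2}$.

For ${\rm Im}\,E>0$, let $\kappa=\sqrt{2E}$ lie in the first quadrant. The
kernel of $(\op H-E)^{-1}$ is $i\kappa^{-1}e^{i\kappa|x-z|}$, so the definition
of $\op B$ and (\ref{eq:transfer}) give
\[
R_f(E)=-i\int_0^\infty\frac{|\hat f(\lambda)|^2}{2\lambda^2-E}\,d\lambda
=\iint\frac{e^{i\kappa|x-z|}}{\kappa}f^\sharp(x)^*f^\sharp(z)\,dx\,dz\,.
\]
By Lemma~\ref{lemma:H2}, $\hat f$ is $C^1$ and $\hat f(0)=0$. Let $E$ descend
vertically to $2\sigma$ in the first integral. The formula in (a) follows from
the Plemelj formula if $\sigma>0$, and from dominated convergence if
$\sigma\le0$.

The double integral represents $R_f$ at real $E\ne0$ as well, by continuity.
Since $d\kappa/dE=1/\kappa$, the $E$-derivative of its kernel is bounded by
$|x-z||\kappa|^{-2}+|\kappa|^{-3}$. As
$|x-z|\le\langle x\rangle\langle z\rangle$, the second bound in (b) follows
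from (\ref{eq:transfer}). \pfend

\end{document}
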